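\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A direct proof of the energy filling inequality]{A direct proof of the energy filling inequality in spaces with quadratic isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
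Lytchak and Wenger proved that, in a proper metric space with a local quadratic isoperimetric inequality, short curves bound Sobolev discs of controlled $p$-energy for some $p>2$. We give a short proof which uses neither minimal discs nor Gehring's lemma. One change of coordinates turns area into energy, and an iterated Lipschitz truncation raises the exponent. The proof applies to all complete metric spaces.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

\subsection{Background}
An isoperimetric inequality bounds the area of a disc spanning a given curve, but it says nothing about how the disc is parametrized. Lytchak and Wenger showed in \cite{LW16} that in a proper metric space a quadratic bound on area improves to a bound on the $p$-energy for some $p>2$. From this they deduced the H\"older continuity of harmonic and quasi-harmonic discs, extending work of Morrey \cite{Mor48}.

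Their proof rests on the theory of minimal discs developed in \cite{LW17}. The curve is lifted to a chord-arc curve in a product space, where Plateau's problem is solved. Boundary regularity of the solution and Gehring's lemma give higher integrability, and two annuli are then attached to restore the boundary parametrization. The variants of the result for proper spaces in \cite{LWY20} and \cite{Cre22} also rely on minimal discs. In \cite{SW25} and \cite{IW26}, spaces which are not proper are studied by passing to ultralimits.

The purpose of this note is to construct the filling directly, without solving a variational problem.

\subsection{Main result}
We write $D$ for the open unit disc. Sobolev maps, their trace $\trace(u)$, energy $E_+^p(u)$ and area $\Area(u)$ are reviewed in Section~\ref{sec:prelim}.

\begin{defn}
Let $C,l_0>0$. A complete metric space $X$ admits a \emph{$(C,l_0)$-isoperimetric inequality} if for each Lipschitz curve $c\colon S^1\to X$ with $\ell(c)\le l_0$ one can find $u\in W^{1,2}(D,X)$ with $\trace(u)=c$ and $\Area(u)\le C\ell(c)^2$.
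\end{defn}

\begin{thm}\label{thm:main}
For every $C>0$ there are $p>2$ and $C'>0$ with the following property. Suppose that a complete metric space $X$ admits a $(C,l_0)$-isoperimetric inequality and that $c\colon S^1\to X$ is a Lipschitz curve of constant speed with $\ell(c)\le l_0$. Then $c$ is the trace of a map $u\in W^{1,p}(D,X)$ satisfying
\[
 \left[E_+^p(u)\right]^{1/p}\le C'\cdot\ell(c).
\]
\end{thm}

For proper $X$ this is the main theorem of \cite{LW16}, Theorem 1.5 in the arXiv version. That paper leaves open whether properness is needed, and we know of no earlier proof without it. The regularity theorems for quasi-harmonic discs in \cite{LW16} use properness only through this result, so they too hold for all complete targets.

\subsection{Outline of proof and related ideas}
The proof has three steps.

First, we take any filling of small area, extend it radially beyond $D$, and pass to isothermal coordinates. The coordinate change is holomorphic outside $D$, so it is close to the identity far from $D$ and can be cut off there. This gives a filling with the prescribed trace and controlled $2$-energy.

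Second, we discard the set where the maximal function of the gradient exceeds a suitable level. We obtain a Lipschitz filling with square holes. The Lipschitz constant has grown by a factor $\lambda$, bounded in terms of $C$, but the holes occupy at most the fraction $1/(4\lambda^2)$ of the domain.

Third, we treat each hole in the same way and repeat. The contribution of the $k$-th generation to the $2$-energy decays like $4^{-k}$, while the Lipschitz constants grow at most exponentially. Hence the $p$-energy is finite for $p$ slightly above $2$.

The individual techniques are known. Trading area for energy by means of a Beltrami equation is the idea of Morrey's $\varepsilon$-conformality lemma \cite{Mor48}, proved for metric targets by Fitzi and Wenger \cite{FW20}. Lemma~\ref{lem:mu} is a crude form of their argument, to which we add control of the boundary parametrization. Collars attached to the target serve a related purpose in \cite{Cre22}. For Lipschitz truncation see \cite{AF84}, for the pigeonhole choice of the level see \cite{DMS08}, and for metric targets see \cite{Haj96}, \cite{IW26}. Truncation is used to prove higher integrability of solutions and minimizers in \cite{Lew93} and \cite{Sch24}. Extending over the skeleton of a Whitney decomposition is a standard device, see \cite{LS05}. Continuous and H\"older discs are built by repeated subdivision of loops in \cite{Pap96} and \cite{LWY20}.

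Section~\ref{sec:prelim} lists all results that we quote. Section~\ref{sec:energy} contains the first step and Section~\ref{sec:holes} the other two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $\R^2$ with $\C$ and give all its subsets the Euclidean metric. Open discs are denoted by $B(z,r)$ and Lebesgue measure by $|\cdot|$. Squares are closed and parallel to the axes. A square $H$ has interior $H^\circ$ and side length $\sigma_H$. Any $x,y\in\partial H$ are joined in $\partial H$ by an arc of length at most $2|x-y|$. We put $S=[-1,1]^2$ and let $\beta\colon S\to\overline D$ be the biLipschitz map $\beta(z)=\|z\|_\infty\, z/|z|$. The letter $K$ stands for universal constants and may change from line to line.

\subsection{Sobolev maps}
Let $(X,d)$ be a complete metric space, $\Omega\subset\R^2$ a bounded Lipschitz domain and $p\geq 2$. The space $W^{1,p}(\Omega,X)$ consists of the measurable, essentially separably valued maps $u$ for which some $G\in L^p(\Omega)$ has the following property: for every $1$-Lipschitz $f\colon X\to\R$ we have $f\circ u\in W^{1,p}(\Omega)$ and $|\nabla(f\circ u)|\le G$ almost everywhere. The energy $E_+^p(u)$ is the infimum of $\int G^p$ over all such $G$.

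Such a map has an approximate metric derivative $\apmd u_z$ at almost every $z$. This is a seminorm on $\R^2$ which depends measurably on $z$, and
\[
 E_+^p(u)=\int_\Omega\cI_+^p(\apmd u_z)\,dz,\qquad \Area(u):=\int_\Omega\J(\apmd u_z)\,dz,
\]
see \cite[Section 4]{LW17}. Here $\cI_+^p(s)=\max_{|\xi|=1}s(\xi)^p$. For a norm $s$, the number $\J(s)$ is the Hausdorff $2$-measure of the unit square in $(\R^2,s)$, and $\J(s)=0$ for degenerate $s$.

Sobolev maps have traces on $\partial\Omega$, given by restriction if the map is continuous on $\overline\Omega$. Two Sobolev maps on adjacent Lipschitz domains whose traces agree on the common boundary glue to a Sobolev map \cite[Section 1.12]{KS93}. Precomposition with a biLipschitz map preserves Sobolev maps, is compatible with traces, and obeys the chain rule.

Finally, every $u\in W^{1,2}(\Omega,X)$ has a representative with an upper gradient of almost optimal norm \cite[Chapters 6 and 7]{HKST15}. That is, there is a Borel function $g\colon\Omega\to[0,\infty]$ with $\int g^2\le E_+^2(u)+1$ such that, for every rectifiable curve $\gamma$ in $\Omega$ with $\int_\gamma g<\infty$, the composition $u\circ\gamma$ is continuous and
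\begin{equation}\label{eq:ug}
 \ell(u\circ\gamma)\le\int_\gamma g .
\end{equation}

\subsection{Classical tools}
We use the following textbook results.
\begin{enumerate}
\item[(a)] \emph{John's ellipse} \cite{Joh48}. For every norm $s$ on $\R^2$ there is a linear map $T$ with $\det T>0$ and $|T\xi|/\sqrt2\le s(\xi)\le|T\xi|$ for all $\xi$.
\item[(b)] \emph{Isothermal coordinates} \cite[Chapter 5]{AIM09}. For every $\mu\in C_c^\infty(\C)$ with $|\mu|<1$ there is an orientation preserving smooth diffeomorphism $f$ of $\C$ with $\bar\partial f=\mu\,\partial f$ and $f(z)-z\to0$ as $z\to\infty$.
\item[(c)] \emph{The area theorem} \cite[Chapter 2]{AIM09}. If $z+\sum_{n\ge1}b_nz^{-n}$ is holomorphic and injective for $|z|>1$, then $\sum n|b_n|^2\le1$.
\item[(d)] \emph{The maximal theorem} \cite[Chapter I]{Ste70}. For $0\le g\in L^2(\R^2)$ let $Mg(z)$ be the supremum of the means of $g$ over discs centered at $z$. Then $Mg$ is lower semicontinuous and $\int(Mg)^2\le K\int g^2$.
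\item[(e)] \emph{Whitney squares} \cite[Chapter VI]{Ste70}. A bounded open set $U\subset\R^2$ is a union of dyadic squares $H$ with disjoint interiors such that $\diam H\le\dist(H,\R^2\setminus U)\le4\diam H$.
\item[(f)] \emph{Kuratowski and McShane} \cite[Chapter 4]{HKST15}. Every metric space $X$ embeds isometrically in $\ell^\infty(X)$. A Lipschitz map from a subset of a metric space to $\R$ or to $\ell^\infty(X)$ extends to the whole space with the same constant.
\end{enumerate}

\section{Area bound implies energy bound}\label{sec:energy}

This section does not use the isoperimetric inequality.

\begin{prop}\label{prop:energy}
Let $X$ be a complete metric space and $L>0$. If the trace of $u\in W^{1,2}(D,X)$ is an $L$-Lipschitz curve $c$, then there is $v\in W^{1,2}(D,X)$ with $\trace(v)=c$ and
\[
 E_+^2(v)\le 2\Area(u)+900L^2 .
\]
\end{prop}

For a seminorm $s$ and a linear map $T$ of $\R^2$ with $\det T>0$ put
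\[
 e(s,T)=\det T\cdot\cI_+^2(s\circ T^{-1}).
\]
This is the energy density after a change of variables with derivative $T$. The function $e$ is continuous, and $e(s,T)\le q\cdot\cI_+^2(s)$, where $q\geq 1$ is the ratio of the singular values of $T$. Multiplying $T$ by a nonzero complex number does not change $e(s,T)$, and every $T$ is such a multiple of $T_\nu(\xi)=\xi+\nu\bar\xi$ for some $\nu\in D$.

\begin{lem}\label{lem:mu}
For $u\in W^{1,2}(D,X)$ and $\varepsilon>0$ there is $\mu\in C_c^\infty(D)$ with $|\mu|<1$ and
\begin{equation}\label{eq:mu}
 \int_D e(\apmd u_z,T_{\mu(z)})\,dz<2\Area(u)+\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
Every seminorm $s$ satisfies $\inf_T e(s,T)\le2\J(s)$. Indeed, if $s$ is a norm then the map $T$ from (a) gives $e(s,T)\le\det T\le2\J(s)$. Otherwise $s(\xi)=a|\xi_1|$ in suitable orthonormal coordinates, and $e(s,\operatorname{diag}(1,\tau))=a^2\tau$ tends to $0$ with $\tau$.

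Let $\nu_1=0,\nu_2,\dots$ be dense in $D$. The functions $\min_{j\le n}e(\apmd u_z,T_{\nu_j})$ are bounded by the integrable function $\cI_+^2(\apmd u_z)$, and they decrease to a limit which is at most $2\J(\apmd u_z)$. So \eqref{eq:mu} holds for a measurable $\mu\colon D\to\{\nu_1,\dots,\nu_n\}$ once $n$ is large. Put $k=\max|\mu|<1$. By cutting off and mollifying, $\mu$ is an almost everywhere limit of functions in $C_c^\infty(D)$ of modulus at most $k$. For these the integrand in \eqref{eq:mu} is at most $\frac{1+k}{1-k}\,\cI_+^2(\apmd u_z)$. By dominated convergence, one of them satisfies \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Take $\mu$ from Lemma~\ref{lem:mu} with $\varepsilon=L^2$, and let $f$ be given by (b). For $|z|>1$ the map $f$ is holomorphic and has the form $z+\sum_{n\ge1}b_nz^{-n}$. By (c) and the Cauchy--Schwarz inequality, for $|z|\ge2$ we have
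\[
 |f(z)-z|\le\sum_{n\ge1}2^{-n}=1,\qquad
 |f'(z)-1|\le\Big(\sum_{n\ge1}n\,4^{-n-1}\Big)^{1/2}=\frac13 .
\]
Choose a smooth $\eta\colon\C\to[0,1]$ with support in $B=B(0,5)$, with $\eta=1$ on $B(0,2)$ and $|\nabla\eta|\le\frac12$. Set
\[
 h(z)=z+\eta(z)\,(f(z)-z).
\]
Then $h=f$ on $B(0,2)$, and $\|dh-\id\|\le\frac13+\frac12=\frac56$ elsewhere. Thus $h$ is an orientation preserving local diffeomorphism which is the identity off a compact subset of $B$. It is therefore a covering of $\C$, hence a diffeomorphism, and $h(B)=B$. On $D$ we have $dh=\partial f\cdot T_\mu$. Outside $D$ the ratio of the singular values of $dh$ is at most $(1+\frac56)/(1-\frac56)=11$.

Extend $u$ to a map in $W^{1,2}(B,X)$ by setting $u(z)=c(z/|z|)$ for $|z|\ge1$. The added piece is $L$-Lipschitz. Define $v(z)=u(h^{-1}(5z))$ for $z\in D$. Near $S^1$ we have $v(z)=c(z/|z|)$, so $\trace(v)=c$. Changing variables,
\[
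 E_+^2(v)=\int_B e(\apmd u_z,dh_z)\,dz\le 2\Area(u|_D)+L^2+11\cdot24\pi L^2 .\qedhere
\]
\end{proof}

\section{Higher integrability by filling holes}\label{sec:holes}

Throughout this section, $X$ is a complete metric space admitting a $(C,l_0)$-isoperimetric inequality.

\subsection{Lipschitz fillings with holes}

\begin{prop}\label{prop:holes}
There is $\Lambda\ge2$, depending only on $C$, with the following property. Let $Q$ be a square, $L>0$, and $c\colon\partial Q\to X$ an $L$-Lipschitz curve with $\ell(c)\le l_0$. Then there are $\lambda\in[1,\Lambda]$ and a countable, possibly empty, family $\cH$ of squares in $Q$ with disjoint interiors such that
\begin{equation}\label{eq:holes}
 \lambda^2\sum_{H\in\cH}|H|\le\frac{|Q|}{4},
\end{equation}
and $c$ extends to a $\lambda L$-Lipschitz map $w\colon Q\setminus\bigcup_{H\in\cH}H^\circ\to X$.
\end{prop}

\begin{proof}
After rescaling the domain and the target we may assume that $Q=S$ and $L=1$, so that $\ell(c)\le8$. The isoperimetric inequality and Proposition~\ref{prop:energy}, transferred to $S$ by $\beta$, give $v\in W^{1,2}(S^\circ,X)$ with trace $c$ and $E_+^2(v)\le K(1+C)$. Extend $v$ to $B(0,8)$ by $c\circ P$, where $P$ is the nearest point projection onto $S$. Choose a representative of $v$ and an upper gradient $g$ as in \eqref{eq:ug}, and put $g=0$ outside $B(0,8)$. By (d), we have $\int(Mg)^2\le A:=K(1+C)$.

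\smallskip
\emph{Step 1: the level.} Put $N=612$ and $t_0=\exp(N^2A)$. There is $t\in[1,t_0]$ with
\[
 N^2t^2\,|\{Mg>t\}|\le1,
\]
since otherwise
\[
 A\ge\int_1^{t_0}2t\,|\{Mg>t\}|\,dt\ge 2N^{-2}\log t_0=2A .
\]
Set $\lambda=Nt$ and $\Lambda=Nt_0$. Let $\cH$ be the family of Whitney squares of the open set $U=S^\circ\cap\{Mg>t\}$. Then \eqref{eq:holes} holds. On the compact set $F=S\setminus U$ define $w=c$ on $\partial S$ and $w=v$ on $F\cap S^\circ$.

\smallskip
\emph{Step 2: connecting curves.} We claim that, with $\kappa=18t$,
\begin{equation}\label{eq:join}
 \text{$w(x)$ and $w(y)$ are joined by a curve in $X$ of length at most $\kappa|x-y|$}
\end{equation}
for all $x,y\in F$. This is clear if $x,y\in\partial S$. So let $y\in F\cap S^\circ$ and $r=|x-y|>0$, and note that $B(y,2r)\subset B(0,8)$. Write $I_y(z)$ for the integral of $g$ over the segment $[y,z]$. For every $\rho>0$,
\begin{equation}\label{eq:mean}
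 \frac1{\pi\rho^2}\int_{B(y,\rho)}I_y
 \le\rho\int_0^1\frac1{\pi\rho^2}\int_{B(y,\rho)}g(y+\tau(z-y))\,dz\,d\tau\le\rho\, Mg(y)\le\rho t .
\end{equation}

If $x\in S^\circ$, then \eqref{eq:mean} also holds for $x$. The set $B(x,r)\cap B(y,r)$ fills at least a quarter of either disc, so it contains a point $z$ with $I_x(z)+I_y(z)\le8rt$. By \eqref{eq:ug}, the image under $v$ of the broken line from $x$ through $z$ to $y$ is the required curve.

If $x\in\partial S$, then $B(x,r)\setminus S$ contains a half disc of radius $r$, and so fills at least an eighth of $B(y,2r)$. By \eqref{eq:mean}, we have $I_y\le16rt$ on a subset of positive measure of $B(x,r)\setminus S$. Pick $z$ in this subset with $v(z)=c(P(z))$. Follow $v$ along $[y,z]$, and then follow $c$ from $P(z)$ to $x$. Since $|P(z)-x|\le r$, the total length is at most $16rt+2r\le\kappa r$. This proves \eqref{eq:join}.

\smallskip
\emph{Step 3: extension to the boundaries of the holes.} By (e),
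\begin{equation}\label{eq:whitney}
 \sigma_H\le\dist(z,F)\le8\sigma_H\qquad\text{for all $z\in H\in\cH$.}
\end{equation}
In particular, $\cH$ is locally finite in $U$. Call a side of a square in $\cH$ an \emph{edge} if it contains no shorter side of a square in $\cH$. As the squares are dyadic, each $\partial H$ is a finite union of edges, and distinct edges meet only in common endpoints.

For each endpoint $a$ of an edge choose a nearest point $a'\in F$ and put $w(a)=w(a')$. For an edge $[a,b]$ of length $\sigma$ we have $|a'-b'|\le17\sigma$ by \eqref{eq:whitney}. So \eqref{eq:join} lets us define $w$ on $[a,b]$ as a curve of constant speed at most $17\kappa$. Now $w$ is defined on $S\setminus\bigcup H^\circ$, and it is $34\kappa$-Lipschitz on each $\partial H$. If $z$ lies on the edge $[a,b]$ and $x\in F$, then $\sigma\le|z-x|$ and hence
\begin{equation}\label{eq:toF}
 d(w(z),w(x))\le17\kappa\sigma+\kappa|a'-x|\le17\kappa\sigma+\kappa(9\sigma+|z-x|)\le27\kappa|z-x| .
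\end{equation}

Let $x,y$ be any two points in the domain of $w$. If $[x,y]$ meets $F$, apply \eqref{eq:join} or \eqref{eq:toF} on either side of a point of intersection. Otherwise $[x,y]$ is a compact subset of $U$, and it splits into finitely many segments, each with both ends on one $\partial H$. In either case $d(w(x),w(y))\le34\kappa|x-y|=\lambda|x-y|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Lambda$ be as in Proposition~\ref{prop:holes} and define $p>2$ by
\[
 \Lambda^{p-2}=2 .
\]
We may assume that $l:=\ell(c)>0$. The curve $c$ is $L$-Lipschitz with $L=l/4$. So is $c\circ\beta|_{\partial S}$, because $\beta$ agrees on $\partial S$ with the nearest point projection onto $\overline D$. We regard $X$ as a closed subset of $V=\ell^\infty(X)$.

For $k\ge0$ we construct a $\Lambda^kL$-Lipschitz map $u_k\colon S\to V$ extending $c\circ\beta|_{\partial S}$, a countable family $\cH_k$ of squares in $S$ with disjoint interiors, and numbers $0<L_H\le\Lambda^kL$ for $H\in\cH_k$, such that
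\begin{enumerate}
\item[(i)] $u_k$ maps $S\setminus\bigcup_{H\in\cH_k}H^\circ$ into $X$;
\item[(ii)] $u_k$ is $L_H$-Lipschitz on each $H\in\cH_k$;
\item[(iii)] $\sum_{H\in\cH_k}L_H^2|H|\le4^{-k}L^2|S|$.
\end{enumerate}
Note that (iii) implies
\begin{equation}\label{eq:small}
 L_H\sigma_H\le2^{-k-1}l\qquad\text{for $H\in\cH_k$.}
\end{equation}

Let $\cH_0=\{S\}$ and $L_S=L$, and let $u_0$ be an $L$-Lipschitz extension given by (f). Suppose that stage $k$ is complete, and let $H\in\cH_k$. The curve $u_k|_{\partial H}$ lies in $X$ and has length at most $l\le l_0$. This is clear for $k=0$ and follows from \eqref{eq:small} for $k\ge1$. Proposition~\ref{prop:holes} provides a factor $\lambda_H$, a family of holes in $H$, and a $\lambda_HL_H$-Lipschitz filling outside these holes. Extend this filling by (f) to a $\lambda_HL_H$-Lipschitz map $H\to V$.

Let $u_{k+1}$ equal this map on each $H\in\cH_k$, and equal $u_k$ elsewhere. Let $\cH_{k+1}$ consist of all the new holes, and put $L_{H'}=\lambda_HL_H$ for each hole $H'$ in $H$. Then (i) and (ii) are clear, and (iii) follows from \eqref{eq:holes}. The map $u_{k+1}$ is $\Lambda^{k+1}L$-Lipschitz, as one sees by cutting a segment where it leaves the squares of $\cH_k$ containing its endpoints.

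On $\partial H$, for $H\in\cH_k$, the maps $u_k$ and $u_{k+1}$ agree and take values in $X$. So \eqref{eq:small} gives
\[
 \|u_{k+1}-u_k\|\le2^{-k}\Lambda l\qquad\text{and}\qquad\dist(u_k,X)\le2^{-k}l
\]
everywhere on $S$. Hence $(u_k)$ converges uniformly to a continuous map $u_\infty\colon S\to X$ which extends $c\circ\beta|_{\partial S}$.

It remains to estimate the energy. Define $G\geq 0$ by
\[
 G^p=\Lambda^p\sum_{k\ge0}\sum_{H\in\cH_k}L_H^p\,\mathbf 1_H .
\]
By (iii) and the choice of $p$,
\[
 \int_SG^p\le\Lambda^p\sum_{k\ge0}(\Lambda^kL)^{p-2}\,4^{-k}L^2|S|=8\Lambda^pL^p\le(\Lambda l)^p .
\]
Let $f\colon X\to\R$ be $1$-Lipschitz, and extend it to $V$ by (f). We have $|\nabla(f\circ u_k)|\le G$ almost everywhere, by induction on $k$. Indeed, this holds for $k=0$. The gradient of $f\circ u_{k+1}$ is bounded by $\Lambda L_H\le G$ inside each $H\in\cH_k$. Elsewhere $f\circ u_{k+1}=f\circ u_k$, so the two gradients agree almost everywhere there. Passing to a weak limit in $W^{1,p}$, we find that $f\circ u_\infty\in W^{1,p}(S^\circ)$ and $|\nabla(f\circ u_\infty)|\le G$ almost everywhere.

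Thus $u_\infty\in W^{1,p}(S^\circ,X)$ and $E_+^p(u_\infty)\le(\Lambda l)^p$. The map $u=u_\infty\circ\beta^{-1}$ belongs to $W^{1,p}(D,X)$, has trace $c$, and satisfies $[E_+^p(u)]^{1/p}\le K\Lambda\,\ell(c)$. Since $\Lambda$ and $p$ depend only on $C$, the theorem follows. \qed

\end{document}
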